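\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{^{\intercal}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}

\title{Hypergraph Product Codes Achieve the Hashing Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every memoryless Pauli channel, with or without heralded erasures, and every $\eps>0$, we obtain a family of hypergraph products of classical LDPC codes whose rate is within $\eps$ of the hashing bound and whose maximum-likelihood decoder fails with probability $\exp(-\Omega(\sqrt N))$ at blocklength $N$. For a fixed channel and a fixed $\eps$, these codes have bounded check weights, bounded qubit degrees and minimum distance $\Omega(\sqrt N)$. In particular, hypergraph product codes achieve the capacity of the quantum erasure channel. The proof uses a supermodularity argument for subspaces, which resembles one of Pfister, Sprumont and Z\'emor for erasure patterns. This shows first that the hypergraph product of a Reed--Muller code with a random linear code achieves the hashing bound.
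\end{abstract}

\maketitle

\section{Introduction}

The hypergraph product of Tillich and Z\'emor \cite{TZ14} turns any two classical LDPC codes into a quantum LDPC code. It gave the first such codes with constant rate and distance $\Omega(\sqrt N)$, and it is a standard ingredient in proposals for fault tolerance with constant overhead \cite{Got14,FGL18}. These codes are known to have a positive threshold against random errors \cite{KP13}. How high can that threshold be at a given rate? The benchmark is the hashing bound, which is the rate achieved by random stabilizer codes. To our knowledge it has remained open whether hypergraph products of positive rate can approach it, even on the erasure channel and even if the decoder has unlimited time. In this paper we show that they can, on every Pauli channel.

The difficulty lies in the product structure. An error is a pair of matrices, and the syndrome is obtained by multiplying them on the left and on the right. Even when the two component codes are random, errors that differ by matrices of low rank have the same syndrome far more often than they would under a random stabilizer code. The usual union bound therefore does not apply.

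Pfister, Sprumont and Z\'emor \cite{PSZ26} recently overcame a similar difficulty for classical tensor codes on the erasure channel. The dimension of the subcode covered by an erasure pattern is a supermodular function of the pattern. Hence random erasures are no worse than erasures that are perfectly correlated along rows or columns, and the latter are easy to analyse. We first show that this method settles the erasure case for hypergraph products with dense random components.

For other Pauli channels, correlating the noise in this way throws away entropy. However, the dimension of the covered subcode is also supermodular in its other argument, the code, and in that form it generalises to the conditional entropy of an arbitrary noise source. We use this to replace the worst subspace in the union bound by one that is symmetric under all automorphisms of a component code. If that component is a Reed--Muller code, then so is the symmetric subspace, and the required estimate becomes an inequality between piecewise linear functions.

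One more obstacle appears when we ask for bounded weights. In the classical setting one takes a short capacity-approaching inner code and adds a few outer checks to clean up its failures. In a hypergraph product, each new check of a component creates a whole line of new noisy qubits, and their errors scramble the syndromes of the inner codes. We show that a decoder can find these errors first and subtract them.

\medskip
\noindent\textbf{Results}

\noindent Our two main results follow. They are restated formally as Theorem~\ref{thm:main} and Theorem~\ref{thm:inner}. The channel model, which includes the depolarizing and erasure channels, is given in Section~\ref{sec:channels}.

\begin{theorem}\label{thm:mainIntro}
Consider a Pauli channel with positive hashing bound, and let $\eps>0$. There is an infinite family of hypergraph product codes with bounded check weights and qubit degrees, rate within $\eps$ of the hashing bound, and minimum distance $\Omega(\sqrt N)$, for which maximum-likelihood decoding fails with probability $\exp(-\Omega(\sqrt N))$.
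\end{theorem}

\begin{theorem}\label{thm:innerIntro}
On every Pauli channel, hypergraph products of a Reed--Muller code of length $n$ with a uniformly random linear code of length $n^5$ achieve the hashing bound, for a suitable choice of the two rates.
\end{theorem}

Theorem~\ref{thm:mainIntro} is information-theoretic. We do not give an efficient decoder for general Pauli noise, and we do not estimate the check weight as a function of $\eps$. Our component codes are designed for the proof, so the question remains open for products of random regular LDPC codes.

\part{Overview}

\section{CSS codes and Pauli channels}\label{sec:channels}

A CSS code on $N$ qubits is given by two linear maps $\partial_X,\partial_Z$ on $\F_2^N$ whose matrices have mutually orthogonal rows. An error is a pair $e=(e_Z,e_X)$ of vectors in $\F_2^N$, and its syndrome is $\partial e=(\partial_Xe_Z,\partial_Ze_X)$. A decoder succeeds if it finds $e_Z$ modulo the row space of $\partial_Z$, and $e_X$ modulo the row space of $\partial_X$. The maximum-likelihood decoder outputs the most probable such class, so an upper bound on the failure probability of any decoder applies to it too. If a decoder finds $e$ itself, we say that it \emph{recovers} $e$.

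By a \emph{Pauli channel} we mean a probability distribution $\pi$ on $\F_2^2\times\cY$, where $\cY$ is a finite set. Each qubit independently draws an error $(e_Z,e_X)$ and a flag $y$ from $\pi$. The decoder sees the syndrome and all the flags. We write
\[
h(\pi)=H(e_Z,e_X\mid y),
\]
and call $1-h(\pi)$ the \emph{hashing bound} \cite{BDSW96}. Ordinary Pauli channels have $|\cY|=1$. For the erasure channel, $y$ tells whether the qubit is erased, the error is uniform if so and zero if not, and the hashing bound is the capacity $1-2p$ \cite{BDS97}. For some other channels the capacity exceeds the hashing bound \cite{DSS98}. We make no claim about such rates.

\section{Comparison with Prior Work}

The threshold theorems that apply to hypergraph products rest on counting clusters of qubits \cite{KP13,Got14,DKP15,FGL18}. The noise levels that they guarantee tend to zero as the check weight grows. On the other hand, Delfosse and Z\'emor \cite[Theorem 3.8]{DZ13} proved that the weight must grow if the rate is to approach the erasure capacity. So those theorems cannot give Theorem~\ref{thm:mainIntro}, and the dependence of the weight on $\eps$ cannot be removed in general. Kovalev, Prabhakar, Dumer and Pryadko \cite{KPDP18} gave upper and lower bounds on the decodable region for products of $(3,4)$-regular codes. They measured a minimum-weight threshold of about $7\%$ for independent $X$ and $Z$ errors, where the hashing bound allows a little over $10\%$. Further simulations appear in \cite{GK18,CLLD24}.

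Other quantum LDPC constructions have recently reached these limits. Mittal, Srivastava, Tulsiani and Wootters \cite{MSTW26} give a random ensemble that achieves the hashing bound. The quantum Tanner codes of \cite{PSZ26} achieve the erasure capacity with a linear-time decoder. Kasai \cite{Kas26a,Kas26b} studies finite-degree and spatially coupled CSS ensembles. None of these codes is a hypergraph product. Our contribution is that this older and much more rigid construction is already enough.

Besides the supermodularity method of \cite{PSZ26}, used for Theorem~\ref{thm:erasure}, we borrow several ideas. Splitting a union bound according to subgroups is standard for group codes \cite{CF09}. Lemma~\ref{lem:symm} is the uniqueness argument behind Harder--Narasimhan filtrations \cite{HN75}. Lemma~\ref{lem:boost} plays the role of the sharp threshold theorem of \cite{TZ00}. Following a near-capacity inner code by a high-rate outer code goes back to \cite{For66,BZ02} and is also the plan of \cite{PSZ26}. Our last decoding step uses the cluster argument of \cite{KP13,Got14}.

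\section{Hypergraph product codes}\label{sec:hgp}

Let $H_1$ and $H_2$ be binary matrices of sizes $m_1\times n_1$ and $m_2\times n_2$. The code $\cQ(H_1,H_2)$ has $N=n_1n_2+m_1m_2$ qubits. A vector in $\F_2^N$ is written as a pair $(E,F)$ of an $n_1\times n_2$ matrix and an $m_1\times m_2$ matrix, and
\[
\partial_X(E,F)=H_1E+FH_2,\qquad \partial_Z(E,F)=EH_2\tr+H_1\tr F .
\]
The row space of $\partial_Z$ consists of the pairs $(MH_2,H_1M)$. If $H_1$ and $H_2$ have bounded row and column weights, so do $\partial_X$ and $\partial_Z$. Transposing $E$ and $F$ turns the map $\partial_Z$ of $\cQ(H_1,H_2)$ into the map $\partial_X$ of $\cQ(H_2,H_1)$.

\textbf{Rate.} Put $a_i=m_i/n_i$. The numbers of $X$-checks and $Z$-checks per qubit are
\begin{equation}\label{eq:rates}
r_1=\frac{a_1}{1+a_1a_2},\qquad r_2=\frac{a_2}{1+a_1a_2},
\end{equation}
and the rate is at least $1-r_1-r_2$. Every pair $r_1,r_2>0$ with $r_1+r_2<1$ arises from some $a_1,a_2\in(0,1)$. Indeed, $1+r_1r_2s^2-s$ is positive at $s=1$ and negative at $s=1/\max(r_1,r_2)$, so it has a root $s$ in between, and we take $a_i=r_is$.

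Now split the entropy of the channel as
\[
h(\pi)=h_1+h_2,\qquad h_1=H(e_Z\mid y),\qquad h_2=H(e_X\mid e_Z,y).
\]
To achieve the hashing bound it is enough to decode whenever $h_1<r_1$ and $h_2<r_2$.

\textbf{Logical classes.} Suppose that $H_2$ has full row rank. Then
\begin{equation}\label{eq:class}
\text{the class of $e_Z=(E,F)$ is determined by $\partial_Xe_Z$ and the vectors $Ec$, $c\in\ker H_2$.}
\end{equation}
To see this, suppose that all of these vanish. Then $E=MH_2$ for some $M$, so $(H_1M+F)H_2=0$ and $F=H_1M$. Also, $\partial_X(E,F)=0$ implies $Ec\in\ker H_1$. Hence, if both matrices have full row rank, the quantum distance is at least the smaller of the distances of $\ker H_1$ and $\ker H_2$ \cite{TZ14}.

\section{From erasures to Pauli noise}

\subsection{Erasures}
The columns of $\partial_X$ are tensors of two kinds: a column of $H_1$ times a unit vector, and a unit vector times a row of $H_2$. We want the erased ones to be linearly independent. Write the erasures in $E$ as the intersection of two independent patterns, of densities $\alpha$ and $\beta$ with $\alpha\beta=p$. Correlate the first along rows and the second along columns, and correlate the erasures in $F$ along columns. By \cite{PSZ26} this can only hurt. The erased set is now a union of two rectangles. For random components it is independent as soon as $\alpha<a_1$ and $\beta+pa_2<1$. Such $\alpha,\beta$ exist exactly when $p<r_1$, so nothing has been lost.

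\subsection{General noise}
Let $H_2$ be uniformly random. If two errors differ by $(E,F)$, and $F$ has column space $U$, then they have the same $X$-syndrome with probability at most $2^{-n_2\dim U}$. We must compare this with the number of plausible errors that differ from the true one in this way. That number is governed by the \emph{equivocation}
\[
\phi(V)=H(e\mid e+V,\,y)
\]
of certain subspaces $V$ built from $U$ and $H_1$. On the erasure channel, $\phi(V)$ is the expected dimension of the covered subcode of $V$, the quantity studied in \cite{PSZ26}. We have to bound $\phi$ on \emph{all} subspaces at once. Since $\phi$ is supermodular, adding together all the images of a worst subspace under a symmetry group gives another worst subspace. For the affine group, the result is a Reed--Muller code, whose equivocation is known because Reed--Muller codes achieve capacity.

\subsection{Bounded weights}
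We fix one product $\cQ(A_1,A_2)$ from Theorem~\ref{thm:innerIntro} as an inner code, and concatenate each component with a high-rate LDPC code. The product of the two concatenated codes contains a square array of copies of the inner code, which we call cells, and a small proportion of extra qubits. Errors on the extra qubits shift the syndromes of the cells. Each extra qubit affects many cells, and a cell can detect any given nonzero shift with high probability. This lets us find almost all the shifts. We then decode the cells, and the outer checks repair those that failed.

\part{Proofs}

\section{Notation and Conventions}\label{sec:notation}

Logarithms are in base $2$, $[n]=\{1,\dots,n\}$ and $t^+=\max(t,0)$. For an array $x$ with entries in any $\F_2$-vector space, $|x|$ is the number of nonzero entries. We write $H[R,J]$ for the submatrix of $H$ with rows $R$ and columns $J$.

A \emph{source} is a distribution $\pi$ of a pair $(e,y)\in\G\times\cY$, where $\G$ is $\F_2$ or $\F_2^2$ and $\cY$ is finite. We put $h(\pi)=H(e\mid y)$. We use the same letters for vectors of independent samples. The \emph{channel of $\pi$} maps $x\in\G$ to $(x+e,y)$. When $\G=\F_2$, it is a binary symmetric memoryless channel of capacity $1-h(\pi)$. If $h(\pi)<1$, distinct inputs have distinct output distributions, since invariance under a nonzero shift would force $h(\pi)\geq1$.

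Let $V$ be an $\F_2$-subspace of $\G^N$, and send a uniformly random word $x$ from a coset of $V$. Given $(x+e+V,y)$, the vector $x+e$ is uniform in its coset. So observing the channel output is equivalent to observing $(x+e+V,y)$. In particular, decoding $V$ is the same problem as recovering $e$ from $(e+V,y)$. A decoder of the latter kind succeeds with the same probability for every sent word.

For $\tau\in(0,1)$, let $\pi^\tau$ be the mixture of $\pi$, with weight $1-\tau$, and the uniform distribution on $\G\times\cY$, with weight $\tau$. Its channel is obtained from that of $\pi$ by replacing each output with a uniform symbol with probability $\tau$. Hence recovering $e$ is no harder under $\pi$ than under $\pi^\tau$.

The Bhattacharyya coefficient of two distributions $P,P'$ is $\sum_o\sqrt{P(o)P'(o)}$. It is multiplicative over product distributions, and it bounds $P\{o:P'(o)\geq P(o)\}$. If some randomized test between $P$ and $P'$ has both error probabilities at most $\eta$, then the coefficient is at most $2\sqrt\eta$.

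A random set $\cD$ is \emph{$\lambda$-sparse} if $\Pr[U\subseteq\cD]\leq\lambda^{|U|}$ for every set $U$. In a graph of maximum degree $\Delta$, a given vertex lies in at most $(\mathrm e\Delta)^s$ connected sets of size $s$.

\section{Hypergraph Products Preserve Erasure Capacity}

This section treats erasures for arbitrary components. It is not needed for the later sections, but it too rests on supermodularity. We use the following lemma, where $\F_2^T$ denotes the space of vectors supported on $T$.

\begin{lemma}[{\cite[Lemma 6]{PSZ26}}]\label{lem:PSZ}
Let $C$ be a linear code and let $S_1,\dots,S_t$ be disjoint sets of coordinates. Fix the erasure pattern outside these sets. Let $T$ erase each coordinate in them independently with probability $\rho$, and let $\tilde T$ erase each whole set $S_i$ independently with probability $\rho$. Then $\Ex\dim(C\cap\F_2^T)\leq\Ex\dim(C\cap\F_2^{\tilde T})$.
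\end{lemma}

\begin{theorem}\label{thm:erasure}
Let $H_1,H_2$ be arbitrary, let $\alpha,\beta\in[0,1]$ and put $p=\alpha\beta$. Let $I\subseteq[n_1]$, $J\subseteq[n_2]$ and $R\subseteq[m_2]$ be independent random sets that contain each element independently with probability $\alpha$, $\beta$ and $p$ respectively. If $T$ erases each qubit of $\cQ(H_1,H_2)$ independently with probability $p$, then
\[
\Ex\dim(\ker\partial_X\cap\F_2^T)\leq n_2\Ex\nu_1+m_1\Ex\nu_2,
\]
where $\nu_1=|I|-\rank H_1[[m_1],I]$ and $\nu_2=|R|-\rank H_2[R,[n_2]\setminus J]$.
\end{theorem}

\begin{proof}
Write the erased part of $[n_1]\times[n_2]$ as $T_1\cap T_2$, for independent patterns of densities $\alpha$ and $\beta$. Apply Lemma~\ref{lem:PSZ} to $C=\ker\partial_X$ three times, each time fixing the remaining randomness. First partition $T_2$ by rows, which replaces $T_1$ by $I\times[n_2]$. Next partition $I\times[n_2]$ by columns, which replaces $T_2$ by $[n_1]\times J$. Finally partition $[m_1]\times[m_2]$ by columns. We may thus assume that $T$ is the disjoint union of $I\times J$ and $[m_1]\times R$.

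Delete $\nu_1$ elements of $I$ so that the remaining columns of $H_1$ are independent. Delete $\nu_2$ elements of $R$ so that the remaining rows of $H_2$ are independent outside $J$. This removes at most $n_2\nu_1+m_1\nu_2$ qubits from $T$. Suppose that $(E,F)$ is supported on what is left and that $H_1E=FH_2$. The left side vanishes on the columns outside $J$, so $F=0$. Then $H_1E=0$, so $E=0$.
\end{proof}

\begin{corollary}
Let $H_1,H_2$ be uniformly random $\lfloor an\rfloor\times n$ matrices, with $a\in(0,1)$. Then $\cQ(H_1,H_2)$ has rate at least $1-2a/(1+a^2)$. For each $p<a/(1+a^2)$, it corrects erasures of rate $p$ with average failure probability $\exp(-\Omega(n))$.
\end{corollary}

\begin{proof}
As $p<a(1-pa)$, we can choose $\alpha<a$ and $\beta<1-pa$ with $\alpha\beta=p$. Except with probability $\exp(-\Omega(n))$, the first submatrix in Theorem~\ref{thm:erasure} has $\Omega(n)$ more rows than columns, and the second has $\Omega(n)$ more columns than rows. So $\Ex\nu_1$ and $\Ex\nu_2$ are $\exp(-\Omega(n))$. The same holds for $\partial_Z$ by transposition.
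\end{proof}

\section{Slightly Less Noise Gives Much Smaller Error}

We shall twice need to turn a success probability of $1/2$ into one very close to $1$. The tool is reverse hypercontractivity.

\begin{theorem}[\cite{MOS13}]\label{thm:MOS}
On a finite product probability space, let $R_\kappa$ be the Markov operator that resamples each coordinate independently with probability $\kappa$. If $q'<q<1$ and $1-\kappa\leq(1-q)/(1-q')$, then $\|R_\kappa f\|_{q'}\geq\|f\|_q$ for every positive function $f$.
\end{theorem}

\begin{lemma}\label{lem:boost}
Let $h(\pi)<1$ and $\tau\in(0,1)$. There is $c=c(\pi,\tau)>0$ with the following property. Let $\cC\subseteq\G^N$. Suppose that a decoder for the channel of $\pi^\tau$ outputs at most two words of $\cC$, and that each sent word of $\cC$ is among them with probability at least $1/2$. Then for every $d\geq1$ there is a randomized decoder for the channel of $\pi$ that, for each sent word, outputs a word of $\cC$ at distance less than $d$ from it with probability at least $1-18\mathrm e^{-cd}$.
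\end{lemma}

\begin{proof}
Let $x$ be sent and $o$ received. The decoder makes $T$ conditionally independent copies $o^1,\dots,o^T$ of $o$, replacing each symbol by a uniform one with probability $\tau$. It decodes each $o^t$ to a list $L_t$.

We first show that $x$ is likely to be in some list. Let $\mu=\bigotimes_i\mu_i$ be the distribution of $o$. The uniform distribution dominates $\mu_i/(|\G||\cY|)$. So with $\kappa=\tau/(2|\G||\cY|)$, the passage from $o$ to $o^1$ can be written as resampling each coordinate from $\mu_i$ with probability $\kappa$, followed by a further strictly positive Markov kernel. Hence $g(o)=\Pr[x\in L_1\mid o]$ equals $R_\kappa f(o)$ for some $f$ with $0<f\leq1$ and $\Ex f\geq1/2$. Theorem~\ref{thm:MOS} with $q=\kappa/2$ and $q'=-q$ gives $\Ex g^{-q}\leq1/\Ex f^q\leq2$. The probability that no list contains $x$ is therefore
\[
\Ex(1-g)^T\leq\Ex(Tg)^{-q}\leq2T^{-q}.
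\]

Next the decoder holds a match between every two list entries $x'\in L_s$ and $x''\in L_t$ at distance at least $d$, allowing $s=t$. An entry wins if the conditional probability of $o$ given $(o^s,o^t)$ is strictly larger when that entry is sent than when the other is. Condition on $(o^s,o^t)$, which fixes the two entries. Under any sent word, $o$ then has a product distribution. Its $i$th factor is proportional to the output distribution for the $i$th input letter, multiplied by a strictly positive function that does not depend on that letter. Distinct letters thus give distinct factors. Only finitely many factors can occur, so their Bhattacharyya coefficients are at most $\mathrm e^{-c_0}$ for some $c_0=c_0(\pi,\tau)>0$. Hence an entry equal to $x$ fails to win a given match with probability at most $\mathrm e^{-c_0d}$.

The decoder outputs any entry that wins all its matches. Except with probability $2T^{-q}+4T^2\mathrm e^{-c_0d}$, some entry equal to $x$ does so, and then no entry at distance $d$ or more from $x$ does. Take $T=\lceil\mathrm e^{c_0d/3}\rceil$ and $c=qc_0/3$.
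\end{proof}

\section{The Worst Subspace Is a Reed--Muller Code}

In this section $\pi$ is a source with $\G=\F_2$, and $\phi(V)=H(e\mid e+V,y)$ for subspaces $V\subseteq\F_2^n$. A function $\psi$ of subspaces is \emph{supermodular} if
\[
\psi(V)+\psi(V')\leq\psi(V+V')+\psi(V\cap V').
\]

\begin{lemma}\label{lem:phi}
The function $\phi$ is supermodular and invariant under coordinate permutations. It satisfies $\phi(V)\leq h(\pi)\dim V$, and $0\leq\phi(V')-\phi(V)\leq\dim V'-\dim V$ whenever $V\subseteq V'$.
\end{lemma}

\begin{proof}
We have $\phi(V)=H(e\mid y)-H(e+V\mid y)$. The pair of cosets $(e+V,e+V')$ carries the same information as $e+(V\cap V')$, and each of the two determines $e+(V+V')$. So
\begin{align*}
H(e+(V+V')\mid y)&\leq I(e+V;e+V'\mid y)\\
&=H(e+V\mid y)+H(e+V'\mid y)-H(e+(V\cap V')\mid y),
\end{align*}
which is supermodularity. Invariance is clear. The vector $e$ is determined by $e+V$ and its entries on an information set of $V$, and these entries have conditional entropy at most $h(\pi)\dim V$. The last claim holds because a coset of $V'$ is a union of $2^{\dim V'-\dim V}$ cosets of $V$.
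\end{proof}

Let $n$ be a power of $2$, and index the coordinates by $\F_2^{\log n}$. The Reed--Muller codes of length $n$, among which we count the zero code, form a chain that is closed under duality. Consecutive rates differ by $o(1)$. Those of rate bounded away from $1$ have minimum distance at least $n^{1/2-o(1)}$. We need two further facts. The second strengthens the bit-error theorem of \cite{RP24}.

\begin{theorem}[\cite{Del70}; see also \cite{AK98}]\label{thm:Delsarte}
The subspaces of $\F_2^n$ invariant under all invertible affine maps of $\F_2^{\log n}$ are exactly the Reed--Muller codes.
\end{theorem}

\begin{theorem}[\cite{AS23}]\label{thm:AS}
On a binary symmetric memoryless channel, any sequence of Reed--Muller codes of growing length whose rates converge to a value below capacity has vanishing block error probability under maximum-likelihood decoding.
\end{theorem}

\begin{lemma}\label{lem:symm}
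Let $\psi$ be a supermodular function on the subspaces of $\F_2^n$ that contain a given Reed--Muller code. If $\psi$ is invariant under the affine group, then it attains its maximum at a Reed--Muller code.
\end{lemma}

\begin{proof}
If $V$ and $V'$ are maximizers, supermodularity forces $V+V'$ to be one. So the sum of all maximizers is a maximizer. It is invariant, and Theorem~\ref{thm:Delsarte} applies.
\end{proof}

\begin{lemma}\label{lem:RM}
Fix $\bar h$ with $h(\pi)<\bar h<1$. For all large $n$, every Reed--Muller code $V$ of length $n$ satisfies
\begin{equation}\label{eq:RM}
\phi(V)\leq\big(\dim V-(1-\bar h)n\big)^++o(1),
\end{equation}
uniformly in $V$. If $V$ has rate at most $1-\bar h$, then $e$ can be recovered from $(e+V,y)$ with failure probability at most $\exp(-n^{1/3})$.
\end{lemma}

\begin{proof}
Choose $\tau$ and $h'$ with $h(\pi^\tau)<h'<\bar h$. Let $V^*$ be the largest Reed--Muller code of rate at most $1-h'$. For large $n$ its rate exceeds $1-\bar h$, and by Theorem~\ref{thm:AS} it can be decoded under $\pi^\tau$ with probability at least $1/2$. Apply Lemma~\ref{lem:boost} with $d$ equal to the minimum distance of $V^*$. The failure probability under $\pi$ is then at most $\exp(-n^{1/3})$, for $V^*$ and hence for its subcodes. Fano's inequality gives $\phi(V^*)=o(1)$. Every $V$ either contains $V^*$ or is contained in it, so \eqref{eq:RM} follows from Lemma~\ref{lem:phi}.
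\end{proof}

We can now bound the equivocation of arbitrary subspaces. The error terms are $o(1)$ and not merely $o(n)$, which will matter for subspaces of small dimension.

\begin{lemma}\label{lem:subspaces}
Fix $\bar h$ with $h(\pi)<\bar h<1$. Let $C$ be a Reed--Muller code of length $n$ and codimension $\alpha_1n$, and let $\alpha_1,\alpha_2\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $\bar h\leq\alpha_1$, then every subspace $V\supseteq C$ satisfies
\[
\phi(V)\leq\frac{\bar h}{\alpha_1}(\dim V-\dim C)+o(1).
\]
\item If $\bar h(1+\alpha_1\alpha_2)\leq1$, then every subspace $V$ satisfies
\[
\phi(V)+\alpha_2\bar h\dim(V\cap C^\perp)\leq\bar h(1+\alpha_1\alpha_2)\dim V+o(1).
\]
\end{enumerate}
Here $o(1)$ is the error term of \eqref{eq:RM}.
\end{lemma}

\begin{proof}
The function $\dim V$ is modular, and $\dim(V\cap C^\perp)$ is supermodular and affine-invariant. So in each case the left side minus the right side meets the hypotheses of Lemma~\ref{lem:symm}. We may therefore assume that $V$ is a Reed--Muller code, of rate $\omega$ say, and use \eqref{eq:RM}.

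For (a) we need $(\omega+\bar h-1)^+\leq(\bar h/\alpha_1)(\omega-1+\alpha_1)$ on $[1-\alpha_1,1]$. The left side is convex, the right side is affine, and they agree at both endpoints.

For (b) we need
\[
(\omega+\bar h-1)^++\alpha_2\bar h\min(\omega,\alpha_1)\leq\bar h(1+\alpha_1\alpha_2)\,\omega\qquad(0\leq\omega\leq1).
\]
The left side is convex on $[0,\alpha_1]$ and on $[\alpha_1,1]$, and equality holds at $0$ and at $1$. At $\omega=\alpha_1$ the inequality reads
\[
\big(\alpha_1\bar h-(1-\alpha_1)(1-\bar h)\big)^+\leq\alpha_1\bar h-(1-\alpha_1)\alpha_1\alpha_2\bar h .
\]
This holds because the right side is nonnegative and $\alpha_1\alpha_2\bar h\leq1-\bar h$.
\end{proof}

\section{Products of Reed--Muller and Random Codes Achieve the Hashing Bound}

By the discussion of \eqref{eq:rates}, the next theorem implies Theorem~\ref{thm:innerIntro}.

\begin{theorem}\label{thm:inner}
Let $\pi$ be a Pauli channel, with $h_1,h_2$ as in Section~\ref{sec:hgp}. Let $a_1,a_2\in(0,1)$ satisfy $h_i(1+a_1a_2)<a_i$ for $i=1,2$. Let $A_1$ be any $m_1\times n$ parity-check matrix, of full row rank, of a Reed--Muller code $C$ with $m_1/n\to a_1$. Let $A_2$ be a uniformly random $m_2\times n_2$ matrix, where $n_2=n^5$ and $m_2=\lfloor a_2n_2\rfloor$. Then for all large $n$, the error $e$ on $\cQ(A_1,A_2)$ can be recovered from $(\partial e,y)$ with failure probability at most $\exp(-n^{1/4})$, averaged over $A_2$.
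\end{theorem}

\begin{proof}
Replacing $\pi$ by $\pi^\tau$ for a small $\tau$, we may assume that $\pi$ has full support. Put $\alpha_1=m_1/n$ and $\alpha_2=m_2/n_2$. Fix $\bar h_i>h_i$ and $\lambda<\lambda'<1$ such that, for large $n$,
\begin{equation}\label{eq:lambda}
\bar h_i(1+\alpha_1\alpha_2)\leq\lambda\alpha_i\qquad(i=1,2).
\end{equation}
Let $\phi_1$ be the equivocation of the binary source $e_Z$ with flag $y$. Let $\phi_2$ be that of $e_X$ with flag $(e_Z,y)$. We recover $e_Z$ first and then $e_X$. By a union bound, we may assume in the second step that $e_Z$ is known.

\smallskip
\noindent\textbf{Recovering $e_Z$.}
Let $U\subseteq\F_2^{m_1}$ be a subspace of dimension $t\geq1$. Let $\cV_U$ be the space of pairs $(E,F)$ such that all columns of $A_1E$ and of $F$ lie in $U$. Put $V=A_1^{-1}(U)$, so that $V\supseteq C$ and $\dim V-\dim C=t$. The columns of the error are independent. So Lemma~\ref{lem:phi}, Lemma~\ref{lem:subspaces}(a) and \eqref{eq:lambda} give
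\begin{align*}
H(e_Z\mid e_Z+\cV_U,y)&=n_2\phi_1(V)+m_2\phi_1(U)\\
&\leq n_2t\Big(\frac{\bar h_1}{\alpha_1}+\alpha_2\bar h_1\Big)+o(n_2)\leq(\lambda+o(1))\,tn_2 .
\end{align*}
Given $y$, call a vector $z=(E,F)$ \emph{typical} if it satisfies the following two conditions, neither of which involves $A_2$.
\begin{enumerate}[label=(\roman*)]
\item For every $U\neq0$, we have $\Pr[e_Z=z\mid e_Z\in z+\cV_U,\,y]\geq2^{-\lambda'n_2\dim U}$.
\item Each column of $E$ is the most likely vector in its coset of $C$, given its flags, with ties broken by a fixed rule.
\end{enumerate}

The true error is very likely to be typical. For $z=e_Z$, minus the logarithm of the probability in (i) is a sum of $n_2+m_2$ independent terms. Each term lies in $[0,O(n)]$ because $\pi$ has full support, and the mean of the sum is the entropy bounded above. By Hoeffding's inequality, (i) fails for a given $U$ with probability $\exp(-\Omega(n_2/n^2))=\exp(-\Omega(n^3))$. There are at most $2^{n^2}$ subspaces $U$. Since $C$ has rate $1-\alpha_1\leq1-\bar h_1$, Lemma~\ref{lem:RM} shows that (ii) fails with probability at most $n^5\exp(-n^{1/3})$.

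The decoder outputs a typical vector with the observed syndrome. Fix $y$ and a typical $e_Z$. Suppose that $e_Z+(E,F)$ is another typical vector with the same syndrome, so that $A_1E=FA_2$. If $F=0$, then the columns of $E$ lie in $C$, and (ii) forces $E=0$. So $F$ has a column space $U$ of dimension $t\geq1$, and $(E,F)\in\cV_U$. By (i), the coset $e_Z+\cV_U$ contains at most $2^{\lambda'tn_2}$ typical vectors. For each of them with this column space, the $n_2$ columns of $FA_2$ are independent and uniform in $U$. Hence $A_1E=FA_2$ has probability $2^{-tn_2}$. Summing over $U$, a second typical solution exists with probability at most $2^{n^2-(1-\lambda')n_2}$.

\smallskip
\noindent\textbf{Recovering $e_X$.}
Now let $U\subseteq\F_2^n$ have dimension $t\geq1$. Let $\cV'_U$ be the space of pairs $(E,F)$ such that all columns of $E$ and of $A_1\tr F$ lie in $U$. The map $A_1\tr$ is injective with image $C^\perp$, so the preimage of $U$ has dimension $\dim(U\cap C^\perp)$. Lemma~\ref{lem:phi}, Lemma~\ref{lem:subspaces}(b) and \eqref{eq:lambda} give
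\[
H(e_X\mid e_X+\cV'_U,\,e_Z,y)\leq n_2\phi_2(U)+m_2\bar h_2\dim(U\cap C^\perp)\leq(\lambda+o(1))\,tm_2 .
\]
Call $z$ typical if $\Pr[e_X=z\mid e_X\in z+\cV'_U,\,e_Z,y]\geq2^{-\lambda'm_2\dim U}$ for every $U\neq0$. As before, $e_X$ is typical except with probability $\exp(-\Omega(n^3))$.

Suppose that $e_X+(E,F)$ is another typical vector with $EA_2\tr=A_1\tr F$. If $E=0$, then $F=0$. So $E$ has a column space $U$ of dimension $t\geq1$, and $(E,F)\in\cV'_U$. There are at most $2^{\lambda'tm_2}$ candidates for each $U$. The $m_2$ columns of $EA_2\tr$ are independent and uniform in $U$, so each candidate has the right syndrome with probability $2^{-tm_2}$. This contributes at most $2^{n^2-(1-\lambda')m_2}$.

For large $n$, all these probabilities add up to less than $\exp(-n^{1/4})$.
\end{proof}

\section{Hypergraph product LDPC codes achieving the hashing bound}

\subsection{The outer code}
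We need a high-rate LDPC matrix with linear distance whose transpose expands \emph{every} vector, including those of large weight.

\begin{lemma}\label{lem:outer}
For every integer $L\geq1$ there is $\gamma>0$ such that, for infinitely many $b$, there is a binary $r\times b$ matrix $K$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $r\leq b/L$. The columns of $K$ have weight at most $32$, and its rows have weight at most $W=2^{22}L$.
\item The code $\ker K$ has minimum distance at least $\gamma b$.
\item For every finite $\F_2$-vector space $\A$ and every $x\in\A^r$, we have $|xK|\geq L|x|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=3\cdot2^{15}L$. Take $r'$ check vertices of degree $16J$ and $b'=Jr'$ bit vertices of degree $16$, and match their half-edges uniformly at random. Call a set \emph{small} if it consists of at most $2^{-15}r'$ checks, or of at most $2^{-15}J^{-2}b'$ bits.

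Let $S$ be a small set of $s$ vertices, each of degree $\Delta$, and expose its edges one at a time. Each edge lands on a vertex that was already hit with conditional probability at most $\rho$, where $\rho=32s/r'$ for checks and $\rho=32Js/b'$ for bits. So at least $\Delta s/4$ of them do so with probability at most $2^{\Delta s}\rho^{\Delta s/4}\leq(16\rho)^{4s}$. Multiplying by the number of sets, which is at most $(\mathrm er'/s)^s$ or $(\mathrm eb'/s)^s$, gives at most $(\mathrm e\,2^{-9})^s$ in both cases. Hence there is a multigraph in which, for every small set $S$, at least $\Delta|S|/2$ vertices are joined to $S$ by exactly one edge. Fix such a multigraph.

Label its edges by independent uniform invertible $2\times2$ binary matrices. Let $K$ be the $2r'\times2b'$ matrix whose $2\times2$ blocks are the sums of the labels on the corresponding edges. Part (a) is clear. A nonzero word supported on a small set of bit vertices violates any check joined to that set by exactly one edge, which gives (b).

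Let $x$ be a binary vector supported on exactly $s$ check vertices. If this set is small, then $|xK|\geq8Js\geq2L|x|$. Otherwise, for large $r'$, it contains a small set of size at least $2^{-16}r'$, and so it has at least $8J\cdot2^{-16}r'=12Lr'$ neighbours. At each neighbour, $xK$ is nonzero with probability at least $2/3$, independently. By Hoeffding's inequality, $|xK|\geq4Lr'\geq2L|x|$ except with probability $\exp(-8r'/3)$. There are $4^{r'}$ vectors $x$, so some labelling gives $|xK|\geq2L|x|$ for all binary $x$. For $x\in\A^r$, apply a linear functional on $\A$ that is nonzero on at least half of the nonzero entries of $x$. This gives (c).
\end{proof}

\subsection{The construction}\label{sec:construction}
Fix a Pauli channel $\pi$ with $h(\pi)<1$, and let $0<\eps<1-h(\pi)$. Choose $\tau$ with $h(\pi^\tau)<h(\pi)+\eps/4$. Let $h_1,h_2$ be the two entropies of $\pi^\tau$, and let $a_1,a_2$ solve \eqref{eq:rates} with $r_i=h_i+\eps/8$. Below, $n$ is a large power of $2$ that will eventually be fixed, and $n^{-\omega(1)}$ denotes a quantity that tends to zero faster than every power of $n$.

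Apply Theorem~\ref{thm:inner} to $\pi^\tau$. A random $A_2$ has full row rank with probability more than $1/2$. So we can fix matrices $A_1,A_2$ of full row rank, with $n_1=n$ and $n_2=n^5$ columns, such that errors on $\cQ(A_1,A_2)$ are recovered with failure probability at most $\eta=n^{-\omega(1)}$. This holds under $\pi^\tau$, and hence under $\pi$. Put $k_i=n_i-m_i$ and $d=\lfloor\sqrt n\rfloor$.

\begin{lemma}\label{lem:complement}
For large $n$ and $i=1,2$, there is a $k_i\times n_i$ matrix $B_i$ such that the rows of $A_i$ and $B_i$ together form a basis of $\F_2^{n_i}$, and no nonzero vector in the row space of $B_i$ has the form $z+xA_i$ with $|z|+|x|\leq d$.
\end{lemma}

\begin{proof}
Take any $B^0$ that completes $A_i$ to a basis, and put $B_i=B^0+RA_i$ for a uniformly random matrix $R$. Write $z+xA_i=uB^0+vA_i$. This is a nonzero vector in the row space of $B_i$ exactly when $u\neq0$ and $uR=v$, which has probability at most $2^{-m_i}$. There are at most $(2n_i+1)^d<2^{m_i}$ pairs $(z,x)$.
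\end{proof}

Call a pair $\sigma=(\Phi B_2,\,B_1\tr\Psi)$ a \emph{shift}, where $\Phi$ is $m_1\times k_2$ and $\Psi$ is $k_1\times m_2$. A shift has the same shape as a syndrome of $\cQ(A_1,A_2)$.

\begin{lemma}\label{lem:detect}
There is $\beta=n^{-\omega(1)}$ with the following property. Let $(e,y)$ be drawn from $\pi$ on the qubits of $\cQ(A_1,A_2)$. For every nonzero shift $\sigma$, the distributions of $(\partial e,y)$ and $(\partial e+\sigma,y)$ have Bhattacharyya coefficient at most $\beta$.
\end{lemma}

\begin{proof}
If $\sigma$ is not in the image of $\partial$, the coefficient is zero.Otherwise we claim that every error with syndrome $\sigma$ has weight more than $d$. By transposition we may assume that $\Phi\neq0$. Let $A_1E+FA_2=\Phi B_2$, and take a row in which $\Phi$ is nonzero. This row has the form $z+xA_2$ with $|z|\leq|E|$ and $|x|\leq|F|$, and it is a nonzero vector in the row space of $B_2$. So the claim follows from Lemma~\ref{lem:complement}.

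Let $\cC$ be the union of the cosets $\partial^{-1}(0)$ and $\partial^{-1}(\sigma)$, which are at distance more than $d$. Under $\pi^\tau$, decoding in each coset separately gives at most two words, and they include the sent word with probability at least $1-\eta\geq1/2$. By Lemma~\ref{lem:boost}, under $\pi$ the coset of the sent word can be identified with error probability at most $18\mathrm e^{-cd}$. By Section~\ref{sec:notation}, this is a test between the two distributions in the statement. Take $\beta=2\sqrt{18\mathrm e^{-cd}}$.
\end{proof}

Finally, let $K$ be given by Lemma~\ref{lem:outer} with $L=n^6$, and define
\begin{equation}\label{eq:H}
H_i=\begin{pmatrix}I_b\otimes A_i\\ K\otimes B_i\end{pmatrix}\qquad(i=1,2).
\end{equation}
By Lemma~\ref{lem:outer}(c), $K$ has full row rank, and hence so does $H_i$. Let $B_i^+$ be the $n_i\times k_i$ matrix with $A_iB_i^+=0$ and $B_iB_i^+=I$. Then $\ker H_i$ is spanned by the vectors $c\otimes B_i^+v$ with $c\in\ker K$ and $v\in\F_2^{k_i}$. Its minimum distance is at least $\gamma b$.

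\subsection{Decoding}
The following theorem is the formal version of Theorem~\ref{thm:mainIntro}.

\begin{theorem}\label{thm:main}
Let $h(\pi)<1$ and $0<\eps<1-h(\pi)$, and fix a sufficiently large $n$ in the construction above. There are constants $w,c>0$ such that, for all large $b$ given by Lemma~\ref{lem:outer}, the matrices $H_1,H_2$ of \eqref{eq:H} have row and column weights at most $w$, and the code $\cQ(H_1,H_2)$, of length $N$, has
\begin{enumerate}[label=(\alph*)]
\item rate at least $1-h(\pi)-\eps$;
\item minimum distance at least $c\sqrt N$;
\item a decoder for $\pi$ that fails with probability at most $\exp(-c\sqrt N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
All row and column weights are at most $Wn_2$. The ratio of rows to columns in $H_i$ is within $1/L$ of $m_i/n_i$, so it tends to $a_i$ as $n\to\infty$. Since $r_1+r_2<h(\pi)+\eps/2$, part (a) holds for large $n$. We have $b^2\leq N\leq2n^6b^2$, so (b) follows from Section~\ref{sec:hgp}. It remains to prove (c).

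Split a vector $(E,F)$ into blocks according to \eqref{eq:H}. For $i,j\in[b]$ and $u,v\in[r]$, the matrix $E$ has blocks $E_{ij}$ of size $n_1\times n_2$, and $F$ has blocks
\[
F_{ij}\ (m_1\times m_2),\qquad \Phi_{iv}\ (m_1\times k_2),\qquad \Psi_{uj}\ (k_1\times m_2),\qquad \Omega_{uv}\ (k_1\times k_2).
\]
We regard $\Phi,\Psi,\Omega$ as arrays whose entries are these blocks. The \emph{cell} $(i,j)$ consists of the qubits of $E_{ij}$ and $F_{ij}$. The blocks of $\partial_X(E,F)$ are
\begin{align}
&A_1E_{ij}+F_{ij}A_2+(\Phi K)_{ij}B_2,\label{eq:innerX}\\
&\textstyle\sum_iK_{ui}B_1E_{ij}+\Psi_{uj}A_2+(\Omega K)_{uj}B_2,\label{eq:outerX}
\end{align}
and the blocks of $\partial_Z(E,F)$ that correspond to \eqref{eq:innerX} are
\[
E_{ij}A_2\tr+A_1\tr F_{ij}+B_1\tr(K\tr\Psi)_{ij}.
\]
Let $\xi$ consist of the array $\Phi$ of $e_Z$ and the array $\Psi$ of $e_X$. Let $e_{ij}$ be the error on cell $(i,j)$, and write $\partial e_{ij}$ for its syndrome in $\cQ(A_1,A_2)$. The decoder then sees, for each cell,
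\[
s_{ij}=\partial e_{ij}+\sigma_{ij}(\xi),\qquad\text{where}\quad\sigma_{ij}(\xi)=\big((\Phi K)_{ij}B_2,\ B_1\tr(K\tr\Psi)_{ij}\big).
\]
The pairs $(e_{ij},y_{ij})$ are independent of each other and of $\xi$. We condition on $\xi$.

\smallskip
\noindent\textbf{Step 1: finding the shifts.}
Let $P$ be the distribution of $(\partial e_{ij},y_{ij})$. The decoder chooses $\hat\xi$ to maximize
\[
\prod_{i,j}P\big(s_{ij}+\sigma_{ij}(\hat\xi),\,y_{ij}\big).
\]
Put $x=\xi+\hat\xi$, and let $\cD_1$ be the set of cells with $\sigma_{ij}(x)\neq0$. We claim that $\cD_1$ is $2^{64}\sqrt\beta$-sparse.

Call the entries of $\xi$ \emph{variables}. The variable $\Phi_{iv}$ \emph{touches} the cells $(i,j)$ with $K_{vj}=1$, and $\Psi_{uj}$ touches those with $K_{ui}=1$. Each cell is touched by at most $64$ variables. Join two variables if they touch a common cell. The resulting graph has degree at most $\Delta=64W$.

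Suppose that $U\subseteq\cD_1$. Let $x'$ be the restriction of $x$ to those connected components of its support that touch $U$. Then $\sigma_{ij}(x')\neq0$ on $U$. Distinct components touch disjoint sets of cells, so comparing $\hat\xi$ with $\hat\xi+x'$ gives
\begin{equation}\label{eq:wins}
\prod_{i,j}P\big(\partial e_{ij}+\sigma_{ij}(x'),\,y_{ij}\big)\geq\prod_{i,j}P(\partial e_{ij},y_{ij}).
\end{equation}
For a fixed $x'$, Lemma~\ref{lem:detect} shows that \eqref{eq:wins} has probability at most $\beta^{|\sigma(x')|}$. Apply Lemma~\ref{lem:outer}(c) to the rows of the $\Phi$-part of $x'$ and to the columns of its $\Psi$-part. This gives $|\sigma(x')|\geq L|x'|/2$. Since also $|\sigma(x')|\geq|U|$, we get
\[
|\sigma(x')|\geq|U|/2+L|x'|/4 .
\]
Each variable takes at most $2^{n_1n_2}=2^L$ values. For large $n$, the number $z=2^L\beta^{L/4}$ is at most $1/(2\mathrm e\Delta)$. The support of $x'$ is a disjoint union of connected sets, each containing one of the at most $64|U|$ variables that touch $U$. Summing over $x'$,
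\[
\Pr[U\subseteq\cD_1]\leq\beta^{|U|/2}\Big(1+\sum_{s\geq1}(\mathrm e\Delta z)^s\Big)^{64|U|}\leq\big(2^{64}\sqrt\beta\big)^{|U|},
\]
as claimed.

\smallskip
\noindent\textbf{Step 2: decoding the cells.}
In each cell, the decoder applies the inner decoder to $(s_{ij}+\sigma_{ij}(\hat\xi),y_{ij})$. Let $\cD_2$ be the set of cells in which the inner decoder would fail on the true input $(\partial e_{ij},y_{ij})$. By independence, $\cD_2$ is $\eta$-sparse. Outside $\cD=\cD_1\cup\cD_2$, the error $e_{ij}$ is recovered exactly. If $U\subseteq\cD$, then at least half of $U$ lies in $\cD_1$ or at least half lies in $\cD_2$. So $\cD$ is $\lambda$-sparse for
\[
\lambda=4\max\big(2^{64}\sqrt\beta,\ \eta\big)^{1/2}=n^{-\omega(1)}.
\]

\smallskip
\noindent\textbf{Step 3: repairing the failed cells.}
We treat $e_Z=(E,F)$. The argument for $e_X$ is the same after transposition. Define a $b\times b$ array $\Lambda$, with entries in $\A=\F_2^{k_1\times k_2}$, by $\Lambda_{ij}=B_1E_{ij}B_2^+$. Step 2 gives an estimate $\hat\Lambda$ such that $\Theta=\Lambda+\hat\Lambda$ is supported on $\cD$. Multiplying \eqref{eq:outerX} on the right by $B_2^+$ gives the array $K\Lambda+\Omega K$. So the decoder knows $K\Theta+\Omega K$. It chooses $(\Theta',\Omega')$ with
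\[
K\Theta'+\Omega'K=K\Theta+\Omega K
\]
and with $|\Theta'|$ as small as possible, putting no constraint on $\Omega'$.

Suppose first that $(\Theta+\Theta')c=0$ for every $c\in\ker K$. Then the decoder knows $\Lambda c=(\hat\Lambda+\Theta')c$, whose entries are $B_1\sum_jc_jE_{ij}B_2^+$. It also knows $A_1\sum_jc_jE_{ij}B_2^+$. Indeed, this is obtained by summing \eqref{eq:innerX} with coefficients $c_j$ and multiplying by $B_2^+$, since $A_2B_2^+=0$ and $Kc=0$. The rows of $A_1$ and $B_1$ form a basis, so the decoder knows $E$ on all of $\ker H_2$. By \eqref{eq:class}, it knows the class of $e_Z$.

Suppose now that this is not the case. Join two entries of a pair $(\Theta,\Omega)$ if they occur in a common entry of $K\Theta+\Omega K$. This graph has at most $2b^2$ vertices and degree at most $2W^2$. The restriction $(\Theta^\circ,\Omega^\circ)$ of $(\Theta+\Theta',\Omega+\Omega')$ to any connected component of its support satisfies $K\Theta^\circ=\Omega^\circ K$. For some component and some $c\in\ker K$ we have $\Theta^\circ c\neq0$. This component has three properties.
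\begin{enumerate}[label=(\roman*)]
\item We have $K\Theta^\circ c=\Omega^\circ Kc=0$, so $|\Theta^\circ|\geq\gamma b$ by Lemma~\ref{lem:outer}(b).
\item By Lemma~\ref{lem:outer}(c), $L|\Omega^\circ|\leq|\Omega^\circ K|=|K\Theta^\circ|\leq32|\Theta^\circ|$. So $|\Omega^\circ|\leq|\Theta^\circ|$.
\item On the support of $\Theta^\circ$, the array $\Theta'+\Theta^\circ$ agrees with $\Theta$, and at each position $\Theta$ or $\Theta'$ is nonzero. By minimality $|\Theta'+\Theta^\circ|\geq|\Theta'|$. So at least half of the support of $\Theta^\circ$ lies in $\cD$.
\end{enumerate}
Thus there is a connected set of some size $s\geq\gamma b$ with at least $s/4$ of its elements in $\cD$. The probability of this is at most
\[
2b^2\sum_{s\geq\gamma b}\big(2\mathrm eW^2\big)^s\,2^s\,\lambda^{s/4}.
\]
Here $W=2^{22}n^6$ and $\lambda=n^{-\omega(1)}$. So we can fix $n$ large enough that $4\mathrm eW^2\lambda^{1/4}\leq1/2$. The total failure probability for $e_Z$ and $e_X$ is then at most $8b^2\,2^{-\gamma b}$. As $b=\Theta(\sqrt N)$ for this fixed $n$, part (c) follows.
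\end{proof}

\end{document}
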